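# A direct proof of Xiao's positivity theorem for the inverse $\sigma_{n-1}$ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Xiao proved that, under the numerical conditions of Lejmi and Székelyhidi, the class of $\omega^{n-1}-\alpha^{n-1}$ on a compact Kähler manifold contains a strictly positive form. We give a short proof from the Hahn–Banach theorem and three classical theorems, due to Yau, Siu and Bassanelli. It uses no modifications, Zariski decompositions, Morse inequalities or duality of the pseudoeffective and movable cones. One argument covers the projective and non-projective cases, including equality in the volume condition.

## 1. Introduction

Throughout, $(X,\omega)$ is a compact connected Kähler manifold of dimension $n\ge2$, and $dd^c=i\partial\bar\partial$.

**Theorem.** *Let $\alpha$ be a Kähler form on $X$ such that*
$$\int_X\omega^n-n\,\omega\wedge\alpha^{n-1}\ge0\tag{1}$$
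*and*
$$\int_E\omega^{n-1}-\alpha^{n-1}>0\quad\text{for every prime divisor }E.\tag{2}$$
*Then there is a smooth real $(n-2,n-2)$-form $\theta$ such that*
$$\omega^{n-1}-\alpha^{n-1}+i\partial\bar\partial\theta>0.$$

Xiao's main theorem [X1, Theorem 3.1] is this statement for projective $X$. For general $X$ it has $\partial\psi+\overline{\partial\psi}$ in place of $i\partial\bar\partial\theta$, and that form follows by taking $\psi=\frac i2\bar\partial\theta$.

### Known proofs

I know of two routes to the theorem.

1. **Xiao's proof** uses Boucksom's divisorial Zariski decomposition [Bo] and a Morse-type bigness criterion on modifications of $X$, derived from [P1]. Equality in (1) requires a separate perturbation argument and a restricted reverse Khovanskii–Teissier inequality [P2]. The $i\partial\bar\partial$ conclusion also requires Witt Nyström's duality between the pseudoeffective and movable cones [WN] and a theorem of Toma [Tom]. Tosatti [Tos] recently proved the transcendental Morse inequality, and hence this duality, on all compact Kähler manifolds. So this route no longer needs projectivity.

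2. **The Lejmi–Székelyhidi conjecture** [LS] for this equation is stronger than the theorem. It was proved by Datar–Pingali [DP] for projective manifolds and by Fang–Ma [FM] in general, building on G. Chen's work [Che]; see [FLZZ] for recent extensions. These proofs use a priori estimates for generalized Monge–Ampère equations, a continuity method, mass concentration, gluing, and induction over singular subvarieties.

### What is new

The contribution is the proof. It derives the theorem from the following proposition, which has no hypothesis on subvarieties, and proves that proposition directly.

**Proposition.** *Let $\Omega>0$ be a smooth closed $(n-1,n-1)$-form with*
$$n\int_X\omega\wedge\Omega\le\int_X\omega^n.\tag{3}$$
*For every $\varepsilon>0$ there is a proper analytic subset $Z\subset X$ such that every positive $dd^c$-closed $(1,1)$-current $R$ satisfies*
$$\int_{X\setminus Z}R\wedge\Omega\le(1+\varepsilon)^{n-1}\int_XR\wedge\omega^{n-1}.$$

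There are three simplifications.

- Subtracting a small multiple of $\omega^{n-1}$ from $\alpha^{n-1}$ gives strict positivity at once, even with equality in (1) (§2).
- One Calabi–Yau equation and Hölder's inequality give a weak solution of $S^{n-1}\ge\Omega$ in the class of $\omega$ (§3).
- When smoothing $S$, it is enough to cut off its potential by a *constant* near the poles (§4). Nothing is constructed on or near a subvariety, so there is no induction and no resolution of singularities.

Several ideas are borrowed. The separation argument in §2 is that of Michelsohn [M] and Lamari [L]. Putting a separating form on the right side of a Monge–Ampère equation is due to Chiose [Chi], with refinements in [X2, P1]. Separation from a nonlinear convex set of currents appears in [Tos, Proposition 2.3] and [FLZZ, §3]. Section 4 is a reduced form of the gluing of Błocki–Kołodziej [BK] and Chen [Che, §4]. No result of these papers is assumed.

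### Results used

Besides textbook facts on currents and plurisubharmonic (psh) functions [D], we use the following.

**Yau's theorem** [Y]. For every smooth volume form $\mu>0$ on $X$ there is a Kähler form $\sigma$ cohomologous to $\omega$ with $\sigma^n=c\mu$, where $c>0$ is a constant.

**Siu's theorem** [S]. If $u$ is quasi-psh on $X$ and $\delta>0$, then the set where the Lelong number $\nu(u,\cdot)$ is at least $\delta$ is a proper analytic subset.

**Bassanelli's cut-off and support theorem** ([Ba]; see also [DNN, Theorem 2.1]). Let $T$ be a positive $dd^c$-closed $(1,1)$-current on $X$, and let $Z$ be a proper analytic subset. Then $\mathbf 1_ZT=\sum c_j[E_j]$, where the $E_j$ are the $(n-1)$-dimensional irreducible components of $Z$ and the $c_j\ge0$ are constants.

## 2. The Proposition implies the Theorem

Choose $0<t<1/n$ so small that
$$\Omega:=\frac{\alpha^{n-1}-t\,\omega^{n-1}}{1-nt}>0.$$
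By (1), this form satisfies (3). Since $n\ge2$, we can choose $\varepsilon>0$ with
$$\kappa:=(1-nt)(1+\varepsilon)^{n-1}+t<1.$$
Let $Z$ be given by the Proposition, and put $\gamma=\omega^{n-1}-\alpha^{n-1}$.

Suppose that the affine space of forms $\gamma+dd^c\theta$ misses the open convex cone of strictly positive $(n-1,n-1)$-forms. By Hahn–Banach, some nonzero real $(1,1)$-current $T$ is nonnegative on the cone and nonpositive on the affine space. Thus
$$T\ge0,\qquad dd^cT=0,\qquad\int_XT\wedge\gamma\le0.$$

By Bassanelli's theorem, $T=R+\sum c_j[E_j]$ with $c_j\ge0$ and $R=\mathbf 1_{X\setminus Z}T$. The current $R$ is positive and $dd^c$-closed, and has no mass on $Z$. Since $\alpha^{n-1}=(1-nt)\Omega+t\omega^{n-1}$, the Proposition gives
$$\int_XR\wedge\alpha^{n-1}\le\kappa\int_XR\wedge\omega^{n-1}.$$
Hence
$$\int_XT\wedge\gamma\ \ge\ (1-\kappa)\int_XR\wedge\omega^{n-1}+\sum c_j\int_{E_j}\gamma .$$
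The right side is positive, by (2) and because $T\ne0$. This is a contradiction. ∎

## 3. A weak solution of $S^{n-1}\ge\Omega$

For an $(n-1,n-1)$-form $\Phi>0$ on the vector space $\mathbb C^n$, define a set of real $(1,1)$-forms by
$$\mathcal C(\Phi)=\{A\ge0:\ A^{n-1}\ge\Phi\}.$$
We need two facts of linear algebra.

**(a)** *The set $\mathcal C(\Phi)$ is closed, convex, and stable under adding semipositive forms.*

Indeed, $A^{n-1}\ge\Phi$ can be tested on each complex hyperplane $H$. There it is a lower bound for $\det(A|_H)^{1/(n-1)}$, which is concave and nondecreasing in $A\ge0$.

**(b)** *If $A>0$ and $f=nA\wedge\Phi/A^n$, then $f^{1/(n-1)}A\in\mathcal C(\Phi)$.*

Indeed, $f$ is the sum of the eigenvalues of $\Phi$ relative to $A^{n-1}$. These are positive, so $\Phi\le fA^{n-1}$.

Now let $\Omega$ be as in the Proposition. Let $\mathcal A$ be the set of smooth $(1,1)$-forms $A$ on $X$, not necessarily closed, with $A(x)\in\mathcal C(\Omega(x))$ for all $x$. It is convex and contains all large multiples of $\omega$. Let $\mathcal K$ be the set of closed positive currents cohomologous to $\omega$. It is convex and weakly compact.

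**Lemma 1.** *Some $S\in\mathcal K$ lies in the weak closure of $\mathcal A$.*

*Proof.* Otherwise Hahn–Banach gives a smooth real $(n-1,n-1)$-form $G$ with
$$a:=\max_{S\in\mathcal K}\int_XS\wedge G\ <\ m:=\inf_{A\in\mathcal A}\int_XA\wedge G.$$
Since $\mathcal A$ is stable under adding semipositive forms, $G\ge0$. Adding a small positive multiple of $\omega^{n-1}$ to $G$ preserves $a<m$. So we may assume $G>0$, and then $a>0$.

If $A,B\in\mathcal A$, then $hA+(1-h)B\in\mathcal A$ for every smooth $h:X\to[0,1]$, by (a). Letting $h$ increase to the indicator function of the open set $\{A\wedge G<B\wedge G\}$ gives
$$m\le\int_X\min(A\wedge G,\ B\wedge G).\tag{4}$$

Fix $A\in\mathcal A$. By Yau's theorem there is a Kähler form $\sigma\in\mathcal K$ with $\sigma^n=c\,A\wedge G$. Put $f=n\sigma\wedge\Omega/\sigma^n$. By (3),
$$\int_Xf\,A\wedge G=\frac nc\int_X\omega\wedge\Omega\le\frac1c\int_X\omega^n=\int_XA\wedge G.$$
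By (b), the form $B=f^{1/(n-1)}\sigma$ lies in $\mathcal A$. Bound the minimum in (4) by the geometric mean with weights $\frac1n$ and $1-\frac1n$, and apply Hölder's inequality:
$$m\le\int_X(f\,A\wedge G)^{\frac1n}(\sigma\wedge G)^{1-\frac1n}\le\Big(\int_XA\wedge G\Big)^{\frac1n}a^{1-\frac1n}.$$
Taking the infimum over $A$ gives $m\le m^{1/n}a^{1-1/n}$. So $m\le a$, a contradiction. ∎

## 4. Smoothing

Fix a smooth probability density supported in the unit ball of $\mathbb C^n$. In a holomorphic chart, the *mollification at scale $r$* of a function or current is its convolution with this density rescaled to radius $r$. We first compare mollifications in different charts.

**Lemma 2.** *Let $u$ be quasi-psh, with mollifications $u_r$ and $u_r'$ in two charts. On each compact subset of the overlap there is a constant $C$ such that, for small $r$,*
$$|u_r-u_r'|\le C\,\frac{1+|u_r|}{|\log r|}.\tag{5}$$
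*Moreover, $u_r(x)/\log r\to\nu(u,x)$ as $r\to0$, at every point $x$ of the chart.*

*Proof.* The claims are local. Adding a smooth function $g$ to $u$ changes both mollifications by $g+O(r)$, so we may assume that $u$ is psh and $u\le0$. We work in the first chart. All constants below are locally uniform in $x$.

For $0<s\le s_0$ put $M(s)=\max_{|y-x|\le s}u(y)$. This is a convex nondecreasing function of $\log s$, and $M(s)/\log s\to\nu(u,x)$.

Take $s=Lr$, with $L$ a large constant, and let $b$ be either $u_r(x)$ or $u_r'(x)$. Then $b$ is the mean of $u$ for a probability density that is supported in $B(x,s)$ and bounded by $Cs^{-2n}$. Choose $y$ with $|y-x|\le s$ and $u(y)=M(s)$. Since $B(x,s)\subset B(y,2s)\subset B(x,3s)$, the sub-mean value inequality at $y$ gives
$$0\le M(s)-b\le M(3s)-b\le\frac C{s^{2n}}\int_{B(y,2s)}\big(M(3s)-u\big)\le C'\big(M(3s)-M(s)\big).$$
By convexity, and because $M(s_0)\le0$,
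$$M(3s)-M(s)\le\frac{\log3}{\log(s_0/s)}\,|M(s)|.$$
Thus $b=M(s)\big(1+O(1/|\log r|)\big)$. Both claims follow, since $|M(s)|\le|u_r(x)|$. ∎

### Proof of the Proposition

Write the current of Lemma 1 as $S=\omega+dd^cu$, with $u\le0$ quasi-psh.

Cover $X$ by open sets $U_1,\dots,U_N$, each relatively compact in a chart. The subscript $j,r$ denotes mollification in the $j$-th chart. Multiplying a partition of unity by a small constant gives functions $\chi_j\in C_c^\infty(U_j)$ and a number $\eta>0$ with
$$dd^c\chi_j\ge-\tfrac\varepsilon3\omega,\qquad\max_j\chi_j\ge3\eta\quad\text{on }X.$$
Let $C_0>0$ be a constant for which (5) holds on every $\overline U_j\cap\overline U_k$. Set
$$\delta=\frac\eta{3C_0},\qquad Z=\{x:\nu(u,x)\ge\delta\}.$$
By Siu's theorem, $Z$ is a proper analytic subset.

From now on $r>0$ is sufficiently small. Define
$$w_0=\delta\log r\ \text{ on }X,\qquad w_j=u_{j,r}+\chi_j\ \text{ near }\overline U_j\quad(j\ge1),$$
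and put $\beta_j=(1+\varepsilon)\omega+dd^cw_j$ for $j\ge0$. In particular $\beta_0=(1+\varepsilon)\omega>0$.

**Step 1: for $j\ge1$ we have $\beta_j\in\mathcal C(\Omega)$ on $\overline U_j$.**

There is a constant $C_1$ such that, in the chart, $\Omega(y)\ge(1-C_1r)\Omega(x)$ whenever $x\in\overline U_j$ and $|y-x|\le r$. By (a), every $A\in\mathcal A$ therefore satisfies
$$A_{j,r}(x)\in\mathcal C\big((1-C_1r)\Omega(x)\big).$$
The map $A\mapsto A_{j,r}(x)$ is weakly continuous, so the same holds for $S$. Since $\omega_{j,r}\to\omega$ uniformly,
$$\beta_j=S_{j,r}+(\omega-\omega_{j,r})+\varepsilon\omega+dd^c\chi_j\ \ge\ S_{j,r}+\tfrac\varepsilon3\omega.$$
Hence $\beta_j>0$ and
$$\beta_j^{n-1}\ge(1-C_1r)\Omega+(\varepsilon/3)^{n-1}\omega^{n-1}\ge\Omega.$$

**Step 2: gluing.**

We use the regularized maximum
$$\widetilde{\max}(t_0,\dots,t_p)=\int\max_i(t_i+h_i)\prod_i\rho(h_i)\,dh,$$
where $\rho$ is a smooth probability density supported in $[-\eta/2,\eta/2]$. This function is smooth and convex, and its partial derivatives are nonnegative with sum $1$. An entry that is smaller than another by at least $\eta$ can be deleted without changing the value.

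Let $v(x)$ be the regularized maximum of $w_0$ and of those $w_j(x)$ for which $x\in U_j$. To see that $v$ is smooth, it suffices to show that $w_j$ can be deleted near each point $x\in\partial U_j$. At such a point $w_j(x)=u_{j,r}(x)\le0$, and there are two cases.

- If $u_{j,r}(x)<2\delta\log r$, then $w_j(x)\le w_0-2\eta$.
- Otherwise $|u_{j,r}(x)|\le2\delta|\log r|$. Choose $k$ with $\chi_k(x)\ge3\eta$, so that $x\in U_k$. By (5), $|u_{j,r}(x)-u_{k,r}(x)|\le3C_0\delta=\eta$. Hence $w_j(x)\le w_k(x)-2\eta$.

In both cases, continuity allows us to delete $w_j$ near $x$. So $v$ is smooth.

Let $\lambda_j$ denote the partial derivatives of the regularized maximum defining $v$. By convexity,
$$\sigma_r:=(1+\varepsilon)\omega+dd^cv\ \ge\ \sum_j\lambda_j\beta_j\ >\ 0.\tag{6}$$

**Step 3: the limit $r\to0$.**

Let $V_r$ be the closed set where $\sigma_r^{n-1}\ge\Omega$. Fix $x\notin Z$ and choose $j$ with $x\in U_j$. By Lemma 2,
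$$w_j(x)-w_0=\big(\nu(u,x)-\delta+o(1)\big)\log r\longrightarrow+\infty.$$
So $\lambda_0(x)=0$ for all small $r$. By (6), Step 1 and (a), it follows that $x\in V_r$ for all small $r$.

Now let $R$ be a positive $dd^c$-closed $(1,1)$-current. The form $\sigma_r^{n-1}-(1+\varepsilon)^{n-1}\omega^{n-1}$ is $dd^c$-exact, and $\sigma_r>0$ everywhere. Therefore
$$(1+\varepsilon)^{n-1}\int_XR\wedge\omega^{n-1}=\int_XR\wedge\sigma_r^{n-1}\ge\int_{V_r}R\wedge\Omega.$$
Let $r\to0$ along a sequence. By Fatou's lemma for the positive measure $R\wedge\Omega$, the lower limit of the right side is at least $\int_{X\setminus Z}R\wedge\Omega$. This proves the Proposition, and with it the Theorem. ∎

**Remark.** The proof gives slightly more. Condition (2) is used only for the finitely many divisorial components of $Z$, and $Z$ is constructed from (1) alone. Also, closedness of $\Omega$ enters only through the identity $\int\sigma\wedge\Omega=\int\omega\wedge\Omega$. So $\alpha$ may be any Hermitian metric with $dd^c\alpha^{n-1}=0$.
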